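\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of uncommonness for systems of two equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear system is uncommon over $\FF_p$ if there are 2-colorings of $\FF_p^n$ with asymptotically fewer monochromatic solutions than a random coloring. Confirming a conjecture of Kam\v{c}ev--Liebenau--Morrison, Dong--Li--Zhao and Altman--Liebenau proved that for even $k\geq 4$, every $2\times k$ system of girth $k-1$ is uncommon for large $p$, as is every system of girth $k-1$ that contains one. Both proofs rest on a central limit theorem. We give a short deterministic proof of both statements, valid over every finite field. It uses one explicit function and the fact that a set of size $k$ has no two disjoint subsets of size $k-1$.
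\end{abstract}

\maketitle

\section{Introduction}

A recurring question in extremal graph theory is whether a random construction minimizes the number of copies of a given subgraph. A graph $H$ is called \emph{common} if no red/blue coloring of the edges of a large clique has asymptotically fewer monochromatic copies of $H$ than a random one. The triangle is common by a theorem of Goodman \cite{Goo59}, while Thomason \cite{Tho89} found that $K_4$ is not. Saad and Wolf \cite{SW17} began a systematic study of the same question for solutions of linear systems over finite fields, which is the setting of this note.

An $m\times\ell$ \emph{linear system} over a field is a matrix $L$ with $m$ rows and $\ell$ columns, read as the equations $L\mathbf x=0$ in the variables $\mathbf x=(x_1,\dots,x_\ell)$. We use the functional definition of commonness, as in \cite{DLZ24}. For the systems considered here it is equivalent to the definition by colorings \cite[Section 2]{KLM21}.

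\begin{definition}\label{def:common}
Let $L$ be an $m\times \ell$ system over $\FF_q$. For $f\colon\FF_q^n\to\RR$, put
\[
t_L(f)=\EE_{\mathbf x\in(\FF_q^n)^\ell:\,L\mathbf x=0}\,f(x_1)\cdots f(x_\ell).
\]
Then $L$ is \emph{uncommon} over $\FF_q$ if $t_L(f)+t_L(1-f)<2^{1-\ell}$ for some $n\geq1$ and some $f\colon\FF_q^n\to[0,1]$, and \emph{common} otherwise. An integer system is uncommon over $\FF_p$ if its reduction modulo $p$ is.
\end{definition}

\begin{definition}\label{def:girth}
The \emph{weight} $|v|$ of a vector $v$ is the size of its support $\supp v=\{i:v_i\neq0\}$. The \emph{girth} $s(L)$ is the least weight of a nonzero vector in the row span of $L$. We say that $L$ \emph{has a $2\times k$ subsystem} if its row span contains two linearly independent vectors whose supports lie in a common set of $k$ coordinates. For an integer system, these notions are taken over $\QQ$.
\end{definition}

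The classification of common single equations was completed by Fox, Pham and Zhao \cite{FPZ21}. Kam\v{c}ev, Liebenau and Morrison \cite{KLM21} and Versteegen \cite{Ver23} showed that containing a four-term arithmetic progression forces uncommonness. The former paper treats all irredundant $2\times4$ subsystems in odd characteristic. It also conjectures the following theorem, which was proved independently by Dong, Li and Zhao \cite[Theorem 1.8]{DLZ24} and by Altman and Liebenau \cite{AL24}.

\begin{theorem}\label{thm:two}
Let $k\geq4$ be even. Every $2\times k$ integer system $L$ of rank two and girth $k-1$ is uncommon over $\FF_p$ for all sufficiently large primes $p$.
\end{theorem}

Both papers extend this to larger systems; see \cite[Theorem 1.9]{DLZ24} and \cite[Theorem 1.2]{AL24}.

\begin{theorem}\label{thm:ext}
Let $k\geq4$ be even. Every integer system $L$ of girth $k-1$ that has a $2\times k$ subsystem is uncommon over $\FF_p$ for all sufficiently large primes $p$.
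\end{theorem}

In \cite{DLZ24} the $2\times k$ system is assumed to be \emph{irredundant}. That condition includes the linear independence of its two rows, which is the only part we need.

The two known proofs choose the Fourier coefficients of $f$ at random. The resulting solution count can have a positive mean of the same order as its standard deviation, so some work is needed to show that it takes a negative value. Both papers do this through a central limit theorem, using Stein's method in \cite{DLZ24} and McLeish's martingale theorem in \cite{AL24}. Each then uses a tensor product argument to reach Theorem~\ref{thm:ext}.

We replace these steps by an explicit choice of Fourier coefficients, for which the relevant count can be evaluated exactly in a few lines. The argument treats Theorems~\ref{thm:two} and~\ref{thm:ext} together and relies on no outside result. It also puts no restriction on the size or characteristic of the field.

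\begin{theorem}\label{thm:field}
Let $k\geq4$ be even and let $q$ be any prime power. Every system over $\FF_q$ of girth $k-1$ that has a $2\times k$ subsystem is uncommon over $\FF_q$.
\end{theorem}

The idea is to take $N$ planes through a common line in frequency space. We put the value $-z$ on the nonzero points of the line and the value $1$ on the rest of each plane. To leading order, the excess of monochromatic solutions is then proportional to
\[
\alpha z^k+N(\beta-\gamma z),
\]
where $\alpha,\beta,\gamma$ do not depend on $z$ or $N$, and the $2\times k$ subsystem gives $\gamma>0$. This is negative if we first take $z$ large and then take $N$ large.

The framework around this construction is not new. Prescribing Fourier coefficients is the method of \cite{FPZ21}, and the passage to the leading term is due to Kam\v{c}ev, Liebenau and Morrison \cite[Theorem 3.1]{KLM21}. Fourier coefficients supported in a single plane were used by Altman \cite[Section 3]{Alt22}, and by Altman and Liebenau \cite[Theorem 3.1]{AL24} in their short proof of Theorem~\ref{thm:two} for systems that contain no additive $k$-tuple. Our contribution is to let many planes share one heavily weighted line.

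Dong, Li and Zhao also classified $2\times5$ systems, apart from two cases that have since been settled by Vajpeyi \cite{Vaj26}. That classification \cite[Theorem 1.10]{DLZ24} is a separate result, and we do not reprove it.

\medskip

\noindent\textbf{Outline.} Section~\ref{sec:prelim} reduces uncommonness to the negativity of a Fourier sum. Section~\ref{sec:template} starts with an example, gives the construction, and evaluates the sum. Section~\ref{sec:proof} deduces the three theorems.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $k\geq4$ is even, $L$ is an $m\times\ell$ system over $\FF_q$ with $s(L)=k-1$, and $C\subseteq\FF_q^\ell$ is its row span. We identify $C^n$ with the set of $n\times\ell$ matrices whose rows all lie in $C$. The columns of a matrix $U$ are written $U_1,\dots,U_\ell$.

\subsection{Fourier expansion}

Fix a nontrivial additive character $\chi$ of $\FF_q$. If $f(x)=\sum_{r\in\FF_q^n}\widehat f(r)\chi(r\cdot x)$, then
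\begin{equation}\label{eq:fourier}
t_L(f)=\sum_{U\in\FF_q^{n\times\ell}}\widehat f(U_1)\cdots\widehat f(U_\ell)\;\EE_{L\mathbf x=0}\,\chi\Big(\sum_{i=1}^\ell U_i\cdot x_i\Big)
=\sum_{U\in C^n}\widehat f(U_1)\cdots\widehat f(U_\ell).
\end{equation}
Indeed, the linear form $\sum_iU_i\cdot x_i$ vanishes on the solution space exactly when every row of $U$ lies in $(\ker L)^\perp=C$. Otherwise it takes all values in $\FF_q$ equally often, and the average is zero.

\subsection{Reduction to critical matrices}

We borrow the name \emph{Fourier template} from \cite{DLZ24}, where templates are defined on $\ZZ^d$. Ours are real and are defined directly on $\FF_q^n$.

\begin{definition}
A \emph{Fourier template} is a function $g\colon\FF_q^n\to\RR$ with $g(0)=0$ and $g(-r)=g(r)$ for all $r$. A matrix $U\in C^n$ is \emph{critical} if it has exactly $k$ nonzero columns. Put
\[
\sigma_L(g)=\sum_{\substack{U\in C^n\\ U\text{ critical}}}\ \prod_{i:\,U_i\neq0}g(U_i).
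\]
\end{definition}

The next statement is a Fourier form of \cite[Theorem 3.1]{KLM21}. We include the proof.

\begin{proposition}\label{prop:reduction}
If $\sigma_L(g)<0$ for some Fourier template $g$, then $L$ is uncommon over $\FF_q$.
\end{proposition}

\begin{proof}
The function $h(x)=\sum_rg(r)\chi(r\cdot x)$ is real, so $f=(1+\epsilon h)/2$ takes values in $[0,1]$ for small $\epsilon>0$. Let $w(U)$ be the number of nonzero columns of $U$. Applying \eqref{eq:fourier} to $f$ and to $1-f=(1-\epsilon h)/2$ gives
\[
t_L(f)+t_L(1-f)=2^{-\ell}\sum_{U\in C^n}\big(\epsilon^{w(U)}+(-\epsilon)^{w(U)}\big)\prod_{i:\,U_i\neq0}g(U_i).
\]
The terms with $w(U)$ odd vanish, and every nonzero $U\in C^n$ has $w(U)\geq s(L)=k-1$. Since $k$ is even, the right side is $2^{1-\ell}\big(1+\epsilon^k\sigma_L(g)+O(\epsilon^{k+2})\big)$ as $\epsilon\to0$. This is less than $2^{1-\ell}$ for small $\epsilon$.
\end{proof}

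\section{An explicit Fourier template}\label{sec:template}

We first try a single plane, to see what it achieves and what is missing. The example is not used in the proof.

\begin{example}
Let $p\geq5$, and consider the four-term progression
\[
L=\begin{pmatrix}1&-2&1&0\\0&1&-2&1\end{pmatrix}
\]
over $\FF_p$. Its row span has $4(p-1)$ vectors of weight $3$ and $(p-1)(p-3)$ vectors of weight $4$. Define a template on $\FF_p^2$ by $g(r_0,r_1)=1$ for $r_1\neq0$ and $g(r_0,0)=-z$ for $r_0\neq0$. A critical matrix contributes $z^4$, $1$ or $-z$ according as its second row has weight $0$, $4$ or $3$. Hence
\[
\sigma_L(g)=(p-1)(p-3)z^4+\big[\,p^2(p-1)(p-3)-4p(p-1)^2z\,\big].
\]
For $p=5$ and $z=1$ this equals $-112$, so $L$ is uncommon over $\FF_5$. For large $p$, the bracket is negative only when $z$ has order at least $p$, and then the first term outweighs it. We would therefore like to repeat the bracket many times without repeating the first term.
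\end{example}

To achieve this, we keep one copy of the coordinate $r_0$ and take $N$ copies of the coordinate $r_1$.

\begin{definition}\label{def:template}
For an integer $N\geq1$ and a real $z>0$, let $g_{N,z}\colon\FF_q^{N+1}\to\RR$ be the Fourier template
\[
g_{N,z}(r_0,r_1,\dots,r_N)=
\begin{cases}
-z&\text{if $r_1=\dots=r_N=0$ and $r_0\neq0$,}\\
1&\text{if exactly one of $r_1,\dots,r_N$ is nonzero,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop:count}
We have $\sigma_L(g_{N,z})=\alpha z^k+N(\beta-\gamma z)$, where
\begin{align*}
\alpha&=\#\{u\in C:\ |u|=k\},\\
\beta&=\#\{(u,v)\in C^2:\ \lvert\supp u\cup\supp v\rvert=k,\ |v|=k\},\\
\gamma&=\#\{(u,v)\in C^2:\ \lvert\supp u\cup\supp v\rvert=k,\ |v|=k-1\}.
\end{align*}
\end{proposition}

\begin{proof}
Let $U$ be a critical matrix, with rows $u,v^{(1)},\dots,v^{(N)}\in C$, whose contribution to $\sigma_L(g_{N,z})$ is nonzero. By Definition~\ref{def:template}, the supports of $v^{(1)},\dots,v^{(N)}$ are pairwise disjoint. They lie among the $k$ nonzero columns of $U$, and each nonempty one has size at least $s(L)=k-1$. Since $2(k-1)>k$, at most one $v^{(j)}$ is nonzero. So only two kinds of critical matrix need to be counted.

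If every $v^{(j)}$ is zero, then $|u|=k$ and $U$ contributes $(-z)^k=z^k$. There are $\alpha$ such matrices.

If $v=v^{(j)}$ is the only nonzero one, then $g_{N,z}$ equals $1$ on the columns indexed by $\supp v$ and equals $-z$ on the other $k-|v|$ nonzero columns. Thus $U$ contributes $1$ if $|v|=k$ and $-z$ if $|v|=k-1$. For each of the $N$ choices of $j$, these contributions add up to $\beta-\gamma z$.
\end{proof}

\section{Proof of Theorems \ref{thm:two}--\ref{thm:field}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $u,v\in C$ be linearly independent and supported in a set $B$ of size $k$. Pick $i\in B$ with $u_i\neq0$. After subtracting a multiple of $u$ from $v$, we may assume that $v_i=0$. Since $v\neq0$ and $s(L)=k-1$, we have $\supp v=B\setminus\{i\}$, and so $\supp u\cup\supp v=B$. Hence $\gamma\geq1$.

Take $z=\beta+1$ and $N=\alpha z^k+1$. By Proposition~\ref{prop:count},
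\[
\sigma_L(g_{N,z})=\alpha z^k+N(\beta-\gamma z)\leq\alpha z^k-N=-1,
\]
and Proposition~\ref{prop:reduction} shows that $L$ is uncommon.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:ext}]
Theorem~\ref{thm:two} is a special case of Theorem~\ref{thm:ext}, so let $L$ be as in the latter. Over any field, the vectors in the row span of $L$ that are supported in a set $B$ form a space of dimension $\rank L-\rank L'$, where $L'$ consists of the columns outside $B$. These dimensions determine the girth of $L$ and whether it has a $2\times k$ subsystem. They are the same over $\FF_p$ as over $\QQ$ whenever $p$ divides no nonzero minor of $L$. For all such $p$, and hence for all large $p$, Theorem~\ref{thm:field} applies.
\end{proof}

\begin{remark}
The dimension $N+1$ above depends on $p$, as Definition~\ref{def:common} allows. For an integer system and large $p$, one can also obtain a function on $\FF_p$ itself. Choose $u,v$ as in the proof of Theorem~\ref{thm:field}, working over $\QQ$, and scale them to be integral. Define $g$ on $\ZZ^{N+1}$ by the rule of Definition~\ref{def:template} on the finite set
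\[
S=\{0\}\cup\{\pm(u_ie_0+v_ie_j):1\leq i\leq\ell,\ 1\leq j\leq N\},
\]
where $e_0,\dots,e_N$ is the standard basis, and let $g=0$ elsewhere. The proof of Proposition~\ref{prop:count} holds over $\QQ$, with $\alpha,\beta,\gamma$ now counting only those two-row matrices whose nonzero columns are among the vectors $\pm(u_i,v_i)$ (the second row being zero in the case of $\alpha$). These counts are finite and $\gamma\geq1$, so $\sigma_L(g)<0$ for suitable $z$ and $N$.

Now project as in \cite[Section 3]{DLZ24}, by $r\mapsto\sum_jr_jM^j\bmod p$, taking first $M$ and then $p$ large. This map is injective on $S$. Let $Q$ be an integer matrix whose columns form a basis of $\ker L$ over $\QQ$, and hence over $\FF_p$. For each of the finitely many matrices $U$ with columns in $S$, we have $UQ=0$ if and only if $(1,M,\dots,M^N)UQ\equiv0\pmod p$. Thus $g$ projects to a template on $\FF_p$ with the same value of $\sigma_L$, and Proposition~\ref{prop:reduction} applies with $n=1$.
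\end{remark}

\end{document}
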